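\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Automorphisms of complete intersections]{Automorphisms of complete intersections:\\ a short proof of generic triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Pan and Zhang on the linear automorphisms of a general complete intersection. Their eigenspace estimates are replaced by an argument with a single eigenvector in the Jacobian module. Outside three cases, the same argument also excludes automorphisms of order $p$ in characteristic $p$.
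\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof that a general complete intersection has no linear symmetries, apart from the familiar exceptions. The model for such statements is the following theorem~\cite{MM}.

\begin{thm}[Matsumura and Monsky]
Let $n,d\ge 3$. A smooth hypersurface of degree $d$ in $\PP^n$ is preserved by only finitely many projective transformations, and a generic one only by the identity.
\end{thm}

We work over an algebraically closed field $k$ of characteristic $p\ge 0$.

\begin{definition}
For a closed subscheme $X\subset\PP^n_k$, we write $\Aut_L(X)$ for its stabilizer in $\mathrm{PGL}_{n+1}(k)$.
\end{definition}

Benoist~\cite{B} extended the finiteness statement to complete intersections. Javanpeykar and Loughran~\cite{JL} obtained generic triviality for some types, and Chen, Pan and Zhang treated all types in~\cite[Theorem~1.3]{CPZ}. We prove their theorem in the following slightly sharper form.

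\begin{thm}\label{main}
Let $X\subset\PP^n_k$ be a general complete intersection of type $(d_1,\dots,d_c)$, where $2\le d_1\le\dots\le d_c$, $\dim X\ge2$ and $\deg X\ge3$.
\begin{enumerate}
\item If the type is not $(2,2)$, then $\Aut_L(X)$ is trivial for $p=0$ and is a finite $p$-group for $p>0$. It is in fact trivial outside the three cases
\begin{equation}\label{special}
p=3,\ \text{type }(3);\qquad p=2,\ \text{type }(2,3);\qquad p=2,\ \text{type }(2,2,2).
\end{equation}
\item If the type is $(2,2)$ and $p\ne2$, then $\Aut_L(X)\cong(\BZ/2\BZ)^n$.
\end{enumerate}
\end{thm}

\begin{remark}
We know of three earlier approaches to part (1).
\begin{itemize}
\item Chen, Pan and Zhang diagonalize an automorphism, bound its eigenspaces on forms of each degree, and check binomial inequalities for three families of types.
\item Lyu and Zhang~\cite{LZ} use big monodromy and the separatedness of the moduli stack. They obtain triviality for $p\ne2$ when $d_1\ge3$ and $p\nmid d_1$, or when $d_1=d_2=d_3=2$.
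\item Cui~\cite{C} obtains triviality for $c\ge2$ in every characteristic, curves included. The proof makes separate incidence estimates for semisimple elements, for elements of odd order $p$, and for involutions in characteristic $2$.
\end{itemize}
By \cite{MM} and \cite{C} the group is trivial in the cases~\eqref{special} as well. There we prove only what \cite{CPZ} asserts. We do not revisit the application to cohomology that \cite{CPZ} derives from the theorem.
\end{remark}

As in \cite{CPZ}, we start from the fact that an automorphism $\sigma$ of a general $X$ acts trivially on its first-order deformations in $\PP^n$, taken modulo coordinate changes. These form the piece $M_0$ of a graded module $M$. Instead of estimating dimensions in $M_0$, we look at $M_{-1}$. After rescaling, $\sigma$ fixes a nonzero $r\in M_{-1}$, and then $(\sigma x-x)r=0$ for every linear form $x$. But two independent linear forms cannot both annihilate $r$, so $\sigma-1$ has rank at most one. The same fact, used again, gives $\sigma=1$. Cubic hypersurfaces need a short variant. Only textbook results are quoted in the proofs.

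Section~\ref{sec:jac} proves the theorem outside the cases~\eqref{special}. Section~\ref{sec:modp} deduces the $p$-group statement from characteristic zero. The appendix proves the one vanishing lemma that we use.

\medskip\noindent
\textbf{Attributions.} Proposition~\ref{trivial} is the observation of \cite[Proposition~2.1]{CPZ}; we prove it by the generic \'etaleness argument also used in~\cite{LZ}. Lemma~\ref{vanishing} is of a classical kind: compare \cite{W} in characteristic zero and \cite{B} for $j=0$. The argument for two quadrics is the standard one \cite{R,CPZ}. For hypersurfaces, the multiplication $M_{-1}\to M_0$ is studied for another purpose in~\cite{Be}, and our identity for cubics resembles the symmetrizer relation of~\cite{D}.

\section{Equivariant Jacobian Module}\label{sec:jac}

Let $S=k[x_0,\dots,x_n]$, and let $I=(F_1,\dots,F_c)$ be the ideal of a smooth complete intersection $X$ of dimension $m=n-c\ge2$, with $\deg F_i=d_i\ge2$. The ring $A=S/I$ is a domain, $A_j=\HH^0(\CO_X(j))$ and $A_1=S_1$. Consider the graded $A$-modules
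\[
D=\Der_k(S,A)=\bigoplus_{i=0}^n A\,\partial_i,
\qquad
N=\Hom_S(I,A)\cong\bigoplus_{i=1}^c A(d_i),
\]
where $\partial_i=\partial/\partial x_i$ has degree $-1$. Restricting a derivation to $I$ gives the Jacobian map and the \emph{Jacobian module}
\[
J\colon D\to N,\quad J\theta=(\theta F_1,\dots,\theta F_c),
\qquad M=\coker J.
\]
Here $D_{-1}$ is the space of constant vector fields, and $D_0=S_1\otimes D_{-1}=\mathrm{End}(S_1)$. The Euler field $E=\sum x_i\partial_i\in D_0$ has rank $n+1$, and $JE=0$.

We represent an element of $\Aut_L(X)$ by a graded automorphism $\sigma$ of $S$ that preserves $I$. It acts on $D$ and $N$ by conjugation, hence on $M$, and $\sigma(ar)=\sigma(a)\sigma(r)$ for $a\in S$, $r\in M$. Rescaling $\sigma|_{S_1}$ by $t\in k^*$ multiplies its action on $M_j$ by $t^j$. In particular $\Aut_L(X)$ acts on $M_0$.

Put $e=\sum(d_i-1)$. The following lemma is proved in the appendix.

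\begin{lem}\label{vanishing}
We have $\HH^0(T_X(j))=0$ for $j<e-2$. The same holds for $j=e-2$ if $p\ne2$ or $d_1\ge3$.
\end{lem}

Until the last subsection we exclude the types $(2)$ and $(2,2)$. Then either $X$ is a cubic hypersurface and $e=2$, or $e\ge3$. The types with $e=3$ are $(4)$, $(2,3)$ and $(2,2,2)$.

By the Euler and normal bundle sequences, $(\ker J)_j/A_jE$ embeds in $\HH^0(T_X(j))$. The lemma therefore gives
\begin{align}
(\ker J)_0&=kE &&\text{in all cases,}\label{ker0}\\
(\ker J)_1&=S_1E &&\text{if $e\ge3$, outside the cases \eqref{special}.}\label{ker1}
\end{align}

\begin{prop}\label{trivial}
The group $\Aut_L(X)$ is finite. If $X$ is general, it acts trivially on $M_0$.
\end{prop}

\begin{proof}
Let $B\subset\bigoplus S_{d_i}$ be the open set of tuples defining smooth complete intersections, and let $\mathcal G\subset B\times\mathrm{PGL}_{n+1}$ be the stabilizer scheme of the universal family. The Lie algebra of a fiber of $\mathcal G\to B$ is $(\ker J)_0/kE=0$. So the fibers are finite and $\mathcal G\to B$ is unramified. By generic flatness it is \'etale over a dense open subset of $B$. Take $X$ in this subset.

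An element $\varphi\in N_0$ defines a first-order deformation of the equations of $X$, with ideal
\[
I_\varphi=\{f+\epsilon g: f\in I,\ g\equiv\varphi(f)\bmod I\}\subset S[\epsilon],\qquad\epsilon^2=0.
\]
By \'etaleness, any $\sigma\in\Aut_L(X)$ extends to an automorphism $(1+\epsilon\theta)\sigma$ preserving $I_\varphi$, where $\theta\in D_0$. This automorphism carries $I_\varphi$ to $I_{\sigma(\varphi)+J\theta}$. Hence $\varphi=\sigma(\varphi)+J\theta$.
\end{proof}

Outside the cases~\eqref{special}, part (1) of Theorem~\ref{main} is thus reduced to showing that the action on $M_0$ is faithful for general $X$.

\subsection*{The case $e\ge3$}

In this subsection $X$ is general, $e\ge3$, and the cases~\eqref{special} are excluded. Generality is used only through the following property:
\begin{equation}\label{four}
\text{no nonzero quadric in $I$ is a polynomial in four linear forms.}
\end{equation}
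To see that it holds, suppose $I_2\ne0$, so that $c\ge2$ and $n\ge4$. The quadrics in four linear forms make up a cone of dimension at most $4(n-3)+10$ in $S_2$, hence of codimension at least $\binom{n-2}2$. Now $\dim I_2=1$ if $n=4$, and $\dim I_2\le n-2$ if $n\ge5$. In both cases $\dim I_2\le\binom{n-2}2$, so the general subspace $I_2$ meets the cone only in $0$.

\begin{lem}\label{two}
If $r\in M_{-1}$ is annihilated by two independent linear forms $x,y$, then $r=0$.
\end{lem}

\begin{proof}
Lift $r$ to $\varphi\in N_{-1}$, and write $x\varphi=J\theta$ and $y\varphi=J\theta'$ with $\theta,\theta'\in D_0$. By~\eqref{ker1}, $y\theta-x\theta'=hE$ for some $h\in S_1$. This means that
\[
y\,\theta(w)-x\,\theta'(w)-hw\in I_2\qquad\text{for all }w\in S_1.
\]
If $h\notin(x,y)$, the products $hw$ span a space of dimension $n-1$ modulo $(x,y)$, whereas $\dim I_2\le n-2$. So $h\in(x,y)$, and after adding multiples of $E$ to $\theta$ and $\theta'$ we may assume $h=0$.

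Now \eqref{four} gives $y\,\theta(w)=x\,\theta'(w)$ in $S$. Thus $x$ divides every $\theta(w)$, that is, $\theta=xv$ with $v\in D_{-1}$. Then $x(\varphi-Jv)=0$, and $\varphi=Jv$ because $N$ is free over the domain $A$.
\end{proof}

\begin{lem}\label{one}
No nonzero linear form annihilates $M_{-2}$. In particular $M_{-1}\ne0$.
\end{lem}

\begin{proof}
Suppose that $z\ne0$ does, so that $zN_{-2}\subset J(D_{-1})$. We exhibit a nonzero element of $(\ker J)_0$ of rank less than $n+1$, contrary to~\eqref{ker0}.

If $d_c\ge3$, choose $0\ne u\in N_{-3}$ and $v_0,v_1\in D_{-1}$ with $Jv_i=zx_iu\ne0$. Then $x_1v_0-x_0v_1$ is such an element.

If all $d_i$ equal $2$, choose $v_1,\dots,v_c\in D_{-1}$ with $v_i(F_j)=\delta_{ij}z$, and choose $v\in D_{-1}$ outside their span. Then $zv-\sum_i v(F_i)\,v_i$ is nonzero, kills every $F_j$, and has rank at most $c+1<n+1$.
\end{proof}

\begin{prop}\label{faithful}
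The action of $\Aut_L(X)$ on $M_0$ is faithful.
\end{prop}

\begin{proof}
Let $\sigma$ act trivially on $M_0$. Then
\begin{equation}\label{key}
\sigma(x)\,\sigma(r)=xr\qquad\text{for all }x\in S_1,\ r\in M_{-1}.
\end{equation}
Choose an eigenvector $r_0\in M_{-1}$ of $\sigma$, and rescale $\sigma$ so that $\sigma r_0=r_0$. By~\eqref{key}, every $\sigma x-x$ annihilates $r_0$. By Lemma~\ref{two}, $\sigma-1$ has rank at most one on $S_1$.

In particular $\sigma$ fixes two independent linear forms. By~\eqref{key}, both annihilate $\sigma r-r$ for every $r\in M_{-1}$. So $\sigma$ is the identity on $M_{-1}$, again by Lemma~\ref{two}.

Let $x\in S_1$ and $z=\sigma x-x$. Now \eqref{key} says that $zM_{-1}=0$. Hence every linear form annihilates $zM_{-2}\subset M_{-1}$. Lemma~\ref{two} gives $zM_{-2}=0$, and Lemma~\ref{one} gives $z=0$. Thus $\sigma=1$.
\end{proof}

\subsection*{The case of cubic hypersurfaces}

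\begin{prop}\label{cubic}
If $X=\{F=0\}$ is a smooth cubic hypersurface, $n\ge3$ and $p\ne3$, then $\Aut_L(X)$ acts faithfully on $M_0$.
\end{prop}

\begin{proof}
By Euler's formula the quadrics $\partial_iF$ have no common zero in $\PP^n$, and $M_j=R_{j+3}$ for $R=S/(\partial_0F,\dots,\partial_nF)$. Macaulay's duality theorem for Artinian complete intersections says that the product $R_2\times R_{n-1}\to R_{n+1}\cong k$ is a perfect pairing; see~\cite[Chapter~21]{E}. As $n-1\ge2$, a quadric that annihilates $M_{-1}=R_2$ also annihilates $R_{n-1}$. It therefore lies in the span $W$ of the $\partial_iF$.

Let $\sigma$ act trivially on $M_0$, so that \eqref{key} holds. Rescale it so that the kernel $U$ of $\sigma-1$ on $S_1$ is nonzero, and let $U'=(\sigma-1)S_1$. For $x\in U$, $y\in S_1$ and $r\in M_{-1}$, two applications of \eqref{key} give
\[
\sigma(y)\,xr=\sigma(y)\,x\,\sigma(r)=xyr .
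\]
Hence $U\cdot U'\subset W$. If $\sigma\ne1$, then $U$ and $U'$ are both nonzero, and their dimensions add up to $n+1$. So $W$ contains two independent quadrics with a common linear factor $h$. On the hyperplane $\{h=0\}\cong\PP^{n-1}$ the $\partial_iF$ then span a space of dimension at most $n-1$. They must have a common zero, which is a contradiction.
\end{proof}

Propositions~\ref{trivial}, \ref{faithful} and~\ref{cubic} prove Theorem~\ref{main}(1) outside the cases~\eqref{special}, and in particular in characteristic zero.

\subsection*{The case of two quadrics}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(2)}]
For a general pair of symmetric matrices $P,Q$, the matrix $P^{-1}Q$ has distinct eigenvalues $\lambda_0,\dots,\lambda_n$, and its eigenvectors are orthogonal for $P$. In suitable coordinates we thus have $F_1=\sum x_i^2$ and $F_2=\sum\lambda_ix_i^2$. Every tuple of distinct $\lambda_i$ occurs, so we may take the $\lambda_i$ general.

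No permutation $\pi\ne1$ of the $\lambda_i$ is then induced by an automorphism of $\PP^1$. Indeed, suppose $\pi(i)\ne i$. Since $n+1\ge5$, there are four indices that include $i$ but not $\pi(i)$. The cross-ratio of the corresponding $\lambda$'s does not depend on $\lambda_{\pi(i)}$, while that of their images does. So the two cross-ratios differ in general.

An element $\sigma\in\Aut_L(X)$ acts on the pencil $\PP(I_2)$ and permutes its singular members $F_2-\lambda_iF_1$. It therefore fixes all of them and acts trivially on the pencil. After rescaling, it fixes $F_1$ and $F_2$. Its matrix is then orthogonal and commutes with $\mathrm{diag}(\lambda_i)$, so it is diagonal with entries $\pm1$. Conversely, all these matrices preserve $X$. Hence $\Aut_L(X)=\{\pm1\}^{n+1}/\{\pm1\}\cong(\BZ/2\BZ)^n$.
\end{proof}

\section{Reduction Modulo \texorpdfstring{$p$}{p}}\label{sec:modp}

The next proposition covers the cases~\eqref{special} and completes the proof of Theorem~\ref{main}.

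\begin{prop}
Let $p>0$, and let $X$ be as in Theorem~\ref{main}\textup{(1)}. Then the finite group $\Aut_L(X)$ has no element of prime order $\ell\ne p$, and so is a $p$-group.
\end{prop}

\begin{proof}
Consider any smooth complete intersection of the given type that has such an element $\sigma$. After rescaling and a change of coordinates, $\sigma=\mathrm{diag}(\zeta^{a_0},\dots,\zeta^{a_n})$, where $\zeta$ is a primitive $\ell$-th root of unity and the weights $a_i\in\BZ/\ell\BZ$ are not all equal. Since $\sigma$ is semisimple on each $S_d$, the ideal has minimal generators $G_1,\dots,G_c$, of degrees $d_1,\dots,d_c$, that are eigenvectors. Thus $G_j$ lies in the span of the set $\Sigma_j$ of monomials of degree $d_j$ having a certain weight in $\BZ/\ell\BZ$. The original equations have the form
\begin{equation}\label{param}
F_i(x)=\sum_j u_{ij}(x)\,G_j(gx),
\end{equation}
where $g$ is a square matrix and $u_{ij}\in S_{d_i-d_j}$.

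Fix the sets $\Sigma_j$. Then \eqref{param} defines a polynomial map $\Phi\colon(g,u,G)\mapsto F$ of affine spaces, with integer coefficients. Over $\BC$, the matrices $g$ and $(u_{ij})$ are invertible for general parameters, the latter being block triangular with constant diagonal blocks. The ideal $(F_1,\dots,F_c)$ is then preserved by a conjugate of the nonscalar matrix $\mathrm{diag}(\exp(2\pi\sqrt{-1}\,a_i/\ell))$. By the theorem in characteristic zero, $\Phi$ is not dominant over $\BC$.

Hence $\Delta\circ\Phi=0$ for some nonzero polynomial $\Delta$. This is a system of linear equations over $\BZ$ in the coefficients of $\Delta$, so we may take these coefficients to be integers with no common factor. The reduction of $\Delta$ modulo $p$ is nonzero, and it vanishes on all tuples~\eqref{param} over $k$.

There are only finitely many tuples $(\Sigma_1,\dots,\Sigma_c)$ of sets of monomials of the given degrees, even as $\ell$ varies. A general $(F_1,\dots,F_c)$ avoids the finitely many resulting hypersurfaces $\{\Delta=0\}$.
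\end{proof}

\appendix

\section{Twisted vector fields in arbitrary characteristic}

We prove Lemma~\ref{vanishing}, claiming no novelty for the method. Let $C\subset\mathbb A^{n+1}\setminus\{0\}$ be the punctured cone over $X$, and give $x_i$ and $dx_i$ weight one. Define a vector bundle $\widetilde\Omega$ on $X$ by
\[
0\to\mathcal N^*\xrightarrow{\ (dF_i)\ }S_1\otimes\CO_X(-1)\to\widetilde\Omega\to0,
\qquad \mathcal N^*=\bigoplus\CO_X(-d_i).
\]
The sections of $(\bigwedge^q\widetilde\Omega)(t)$ are the $q$-forms of weight $t$ on $C$. By the Euler sequence, the sections of $\Omega_X^q(t)$ are those killed by the contraction $\iota_E$. The next lemma is classical; compare~\cite[\S9]{K}.

\begin{lem}\label{forms}
Let $q<m$. Every $q$-form of weight $t$ on $C$ is the restriction of a polynomial form of weight $t$. A homogeneous polynomial $q$-form that restricts to zero on $C$ lies in the ideal generated by the $F_i$ and the $dF_i$.
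\end{lem}

\begin{proof}
The sequence above gives the Koszul resolution
\[
0\to K_q\to\dots\to K_0\to{\textstyle\bigwedge^q}\widetilde\Omega\to0,
\qquad
K_i=\Gamma^i\mathcal N^*\otimes{\textstyle\bigwedge^{q-i}}\bigl(S_1\otimes\CO_X(-1)\bigr),
\]
where $\Gamma^i$ is the divided power. Each $K_i$ is a sum of line bundles $\CO_X(a)$, and these have no cohomology in degrees $1,\dots,m-1$. Since $q\le m-1$, splitting the resolution into short exact sequences shows that
\[
\HH^0(K_1(t))\to\HH^0(K_0(t))\to\HH^0\bigl(({\textstyle\bigwedge^q}\widetilde\Omega)(t)\bigr)\to0
\]
is exact. The middle term consists of the polynomial $q$-forms of weight $t$ with coefficients taken modulo $I$, and the first map is given by wedging with the $dF_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{vanishing}]
Put $q=m-1\ge1$. Since $\omega_X=\CO_X(e-m-1)$, we have
\[
T_X(j)\cong\Omega_X^q(t),\qquad t=q+j-(e-2).
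\]
By Lemma~\ref{forms}, a section comes from a polynomial $q$-form $\eta$ of weight $t$. If $j<e-2$, then $t<q$, so $\eta=0$.

If $j=e-2$, then $\eta$ has constant coefficients. The form $\iota_E\eta$ has linear coefficients and restricts to zero on $C$. By Lemma~\ref{forms},
\[
\iota_E\eta=\sum_{d_i=2}dF_i\wedge\beta_i
\]
for some $(q-2)$-forms $\beta_i$ with constant coefficients. It suffices to show that the sum is zero, for then $\iota_v\eta=0$ for every vector $v$, and so $\eta=0$.

If $d_1\ge3$, the sum is empty. If $p\ne2$, apply $\iota_E$ once more and wedge with $\gamma=dF_1\wedge\dots\wedge dF_c$. This gives $2\sum F_i\,\beta_i\wedge\gamma=0$. As the $F_i$ form a regular sequence, the coefficients of each $\beta_i\wedge\gamma$ lie in $I$. The $dF_i$ are independent along $C$ and cut out its tangent spaces, so $\beta_i$ restricts to zero on $C$. But the ideal in Lemma~\ref{forms} contains no nonzero form with constant coefficients. Hence $\beta_i=0$.
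\end{proof}

\end{document}
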